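# The Dirac Spectrum and the Invariant Forms of 3-Sasakian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the entire Dirac spectrum of a compact 3-Sasakian manifold, with multiplicities, through the holomorphic functions on its cone and the Laplace spectrum of certain horizontal forms. For homogeneous spaces this gives every eigenvalue in closed form, and Hofmann's classification of the invariant spinors is the case of the trivial representation. We also determine all invariant differential forms on these spaces. This settles a conjecture of Hofmann: it holds for $\mathrm{Sp}(n)$, $\mathrm{SU}(n+1)$ and $\mathrm G_2$, and fails in every other case.

## 1. Introduction

A compact 3-Sasakian manifold $M^{4n-1}$ carries $n+1$ independent Killing spinors [Wan89, Bär93], which attain Friedrich's lower bound for the Dirac operator $D$ [Fri80]. For simply-connected homogeneous $M=G/H$, Hofmann [Hof22, Thms. 5.10, 6.1] proved that the invariant spinors are the invariant anti-holomorphic forms, with basis $\omega^k,\ y_1\wedge\omega^k$ ($0\le k\le n-1$), and located the Killing spinors among them. Spheres had been treated in [AHL23], and the invariance of Killing spinors in [Kat00].

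These results describe one eigenvalue of $D$, one isotypic component of the space of spinor fields, and one type of invariant form. Here we describe all of them. The spectral result does not require homogeneity.

Let $n\ge2$. Denote by $h_r$ the dimension of the space of holomorphic functions of degree $r$ on the cone over $M$, and by $\Lambda^k_0U$ the bundle of primitive horizontal anti-holomorphic $k$-forms. For $k\geq1$, let $\mathrm{Spec}_k$ be the spectrum, with multiplicities, of the connection Laplacian on coclosed sections of $\Lambda^k_0U$ (Definition 2.2). Let $\mathrm{Spec}_0$ be the Laplace spectrum on functions, with $(r+1)h_r$ copies of $r(r+4n-2)$ removed for each $r\ge0$.

**Theorem A.** *The Dirac spectrum of a compact connected 3-Sasakian manifold $M^{4n-1}$ is the union, with multiplicities added, of the following two families.*

*(i) For each integer $r\ge0$, there are $h_r$ copies of the eigenvalues*
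$$-(2n+r-\tfrac12),\qquad 2n+r+\tfrac12,\qquad 2n+r-\tfrac32,$$
*with respective multiplicities $(2n-1)r+n+1$, $(n-1)(r+1)$ and $nr$.*

*(ii) For $0\le k\le n-2$ and each $\sigma\in\mathrm{Spec}_k$, put $\mu=\sqrt{\sigma+4k+(2n-1)^2}$. There are eigenvalues*
$$(-1)^k(-\tfrac12\pm\mu)\qquad\text{and}\qquad(-1)^k(\tfrac32\pm\mu).$$
*The first two each have multiplicity $3(n-k-1)$, and the last two each have multiplicity $n-k-1$.*

The term $r=0$ is the span of the spinors $\omega^k,\ y_1\wedge\omega^k$, and its negative eigenvalue belongs to the $n+1$ Killing spinors.

In the homogeneous case the analytic input can be eliminated. Let $V_\lambda$ be the irreducible $G$-module of highest weight $\lambda$, let $\rho$ be the half-sum of positive roots, and normalize the highest root by $\langle\theta,\theta\rangle=2$. Write $E_p$ for the irreducible $p$-dimensional module of $\mathrm{Sp}(1)$, and $\Sigma$ for the spinor module.

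**Theorem B.** *Let $M=G/H$ be a simply-connected homogeneous 3-Sasakian space. Define $m_\lambda(p,k)$, for $0\le k\le n-2$, by the following identity of virtual $\mathrm{Sp}(1)$-modules:*
$$\sum_p m_\lambda(p,k)E_p=\sum_{j=0}^k(-1)^jE_{j+1}\otimes(V_\lambda\otimes\Lambda_0^{k-j}U)^H-(-1)^kE_{r+k+1}.$$
*The last term is present only if $\lambda=r\theta/2$. Then the spectrum of $D$ on the multiplicity space $(V_\lambda\otimes\Sigma)^H$ consists of $p\,m_\lambda(p,k)$ copies of the family (ii) for each $p,k$, with*
$$\mu^2=4\langle\lambda,\lambda+2\rho\rangle+2n^2+2(n-k-1)^2-p^2,$$
*together with one copy of the family (i) if $\lambda=r\theta/2$.*

As in Parthasarathy's formula for symmetric spaces [Par72], the eigenvalues are explicit and the multiplicities are given by branching numbers.

Hofmann describes his theorem on anti-holomorphic forms as a weaker substitute for a statement he expects to hold, namely that all invariant forms are generated in degrees one and two. He proves this for spheres [Hof22, Cor. 5.7 and the following paragraph]. Our last theorem gives the full answer. Let $\mathcal Y_l\subset\mathbb R[x_1,x_2,x_3]$ be the space of harmonic polynomials of degree $l$, and let $\Phi_i$ be the horizontal fundamental 2-forms.

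**Theorem C.** *On a simply-connected homogeneous 3-Sasakian space, the substitution $x_i\mapsto\Phi_i$ and the wedge product give a linear isomorphism*
$$\Lambda(\eta_1,\eta_2,\eta_3)\otimes\bigoplus_{k=0}^{n-1}\frac{\mathbb R[x_1,x_2,x_3]}{(\mathcal Y_{n-k})}\otimes\mathrm{Harm}^{2k}(M)\ \cong\ \Lambda_{\mathrm{inv}}$$
*onto the algebra of invariant forms. Moreover, $\Lambda_{\mathrm{inv}}/(\eta_i,\Phi_i)\cong H^{\mathrm{even}}(M;\mathbb R)$ as algebras. The algebra $\Lambda_{\mathrm{inv}}$ is generated in degrees one and two exactly when $G$ is $\mathrm{Sp}(n)$, $\mathrm{SU}(n+1)$ or $\mathrm G_2$.*

Earlier work on higher Dirac eigenvalues of 3-Sasakian manifolds includes Moroianu's note [Mor96]. In dimension 7, Friedrich [Fri11] related the spectrum to eigenvalues on functions and 1-forms, and the Kaluza–Klein spectrum of $\mathrm{SU}(3)/\mathrm U(1)$ is given in [FGT99]. The scalar Laplacian is studied in all dimensions by Nagy and Semmelmann [NS21]. We know of no previous description of the full Dirac spectrum above dimension 7, apart from space forms. Invariant forms of degree at most three were determined in [DOP20], and the Betti numbers in [GS96].

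Section 2 fixes conventions. Section 3 introduces an algebra of horizontal operators, and Section 4 computes $D$ on its irreducible modules. The division of these modules into long and short ones is borrowed from supersymmetry (see [FGT99], and [MS00] for superconformal symmetry on cones). Section 5 proves Theorems A and B, and Section 6 proves Theorem C.

## 2. Preliminaries

### 2.1. 3-Sasakian Structures and the Horizontal Connection

Throughout, $(M^{4n-1},g,\xi_i,\eta_i,\varphi_i)$ is compact, connected and 3-Sasakian, with $n\ge2$. We use the conventions of [Hof22]. For $(i,j,k)$ an even permutation of $(1,2,3)$,
$$\nabla^g\xi_i=-\varphi_i,\quad(\nabla^g_X\varphi_i)Y=g(X,Y)\xi_i-\eta_i(Y)X,\quad[\xi_i,\xi_j]=2\xi_k,\quad\varphi_i\xi_j=\xi_k.$$
Let $I_i$ be the restriction of $\varphi_i$ to $\mathcal H=\bigcap\ker\eta_i$, extended by zero vertically. We identify $I_1,I_2,I_3$ with the imaginary units of the quaternions $\mathbb H$. Setting $\Phi_i=g(\cdot,I_i\cdot)$, we have $d\eta_i=2\Phi_i-2\eta_j\wedge\eta_k$. The symbol $(e_s)$ denotes a local orthonormal frame of $\mathcal H$.

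Define a metric connection by $\nabla\xi_i=0$ and $\nabla_XY=(\nabla^g_XY)^{\mathcal H}$ for horizontal $Y$ (cf. [HN12]). It parallelizes the $I_i$, so its curvature $R$ takes values in $\mathfrak{sp}(n-1)$.

**Lemma 2.1.** *For horizontal $X,Y$, the following hold.*

*(i) $R(\xi_i,\cdot)=0$ and $\sum_sR(e_s,I_ie_s)=0$.*

*(ii) $R(X,Y)-2\sum_ig(I_iX,Y)I_i$ is an algebraic curvature tensor on $\mathcal H$.*

*(iii) On associated bundles,*
$$\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)+2\sum_ig(I_iX,Y)\nabla_{\xi_i},\qquad\nabla^2_{\xi_i,X}-\nabla^2_{X,\xi_i}=\nabla_{I_iX}.$$

*Proof.* For horizontal $Z,W$ and arbitrary $X,Y$, we have $\nabla^g_XZ=\nabla_XZ+\sum_ig(I_iX,Z)\xi_i$. This gives the torsion terms in (iii), and also
$$g(R(X,Y)Z,W)=g(R^g(X,Y)Z,W)+\sum_i\big[g(I_iY,Z)g(I_iX,W)-g(I_iX,Z)g(I_iY,W)\big].$$
Since $R^g(Z,W)\xi_i=0$, we obtain $R(\xi_i,\cdot)=0$. The formula shows that $R$ has pair symmetry on $\mathcal H$. As $\mathfrak{sp}(n-1)$ is orthogonal to $I_i$, the rest of (i) follows. Finally, for horizontal vectors the cyclic sum of $R(X,Y)Z$ equals that of $2\sum_ig(I_iX,Y)I_iZ$, which proves (ii). ∎

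Put $\Delta_{\mathcal H}=-\sum_s\nabla^2_{e_s,e_s}$ and $\Delta_{\mathcal V}=-\sum_i\nabla_{\xi_i}\nabla_{\xi_i}$. The $\xi_i$ are Killing fields, and $\operatorname{div}X=\sum_sg(\nabla_{e_s}X,e_s)$ for horizontal $X$. We may therefore integrate by parts as usual, and $\Delta:=\nabla^*\nabla=\Delta_{\mathcal H}+\Delta_{\mathcal V}$.

### 2.2. Representations of $\mathrm{Sp}(1)$

A representation is a triple of operators $A=(A_1,A_2,A_3)$ with $[A_i,A_j]=2A_k$. Its *weights* are the eigenvalues of $-\mathrm iA_1$, and $A_\pm=A_2\mp\mathrm iA_3$ changes them by $\pm2$. We write $A\bullet B=\sum_iA_iB_i$, so that $-A\bullet A=p^2-1$ on $E_p$, and we set $E_0=0$.

The quaternions act on $E_2$. Let $\tau_i$ be the action of $I_i$. Expanding $(A+\tau)\bullet(A+\tau)$ gives
$$1-\tau\bullet A=\pm p\quad\text{on }E_{p\pm1}\subset E_p\otimes E_2.\tag{1}$$

### 2.3. The Spin Representation

Identify vectors with 1-forms, and let $U\subset\mathcal H^{\mathbb C}$ be the $(-\mathrm i)$-eigenbundle of $I_1$. The spinor bundle of $\mathcal H$ is $S=\Lambda^\bullet U$, with Clifford multiplication
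$$X\cdot\alpha=\mathrm i\sqrt2\,(X^U\wedge\alpha+X\lrcorner\alpha).$$
The spin lifts $J_i=\frac14\sum_se_s\cdot I_ie_s$ form a parallel representation of $\mathrm{Sp}(1)$, and $[J_i,X\cdot]=(I_iX)\cdot$. The weight of $\Lambda^dU$ is $n-1-d$. The operators $J_-$ and $J_+$ are non-zero multiples of the wedge product with $\omega=-\frac12(\Phi_2+\mathrm i\Phi_3)$ and of its adjoint. With $\Lambda^k_0U=\Lambda^kU\cap\ker J_+$, the Lefschetz decomposition reads (cf. [Wan89])
$$S=\bigoplus_{k=0}^{n-1}E_{n-k}\otimes\Lambda^k_0U.\tag{2}$$

We use the spin structure given by the $\mathrm{Sp}(n-1)$-reduction. Its spinor bundle is $\Sigma M=S\otimes E_2$, where $\xi_i$ acts by $\gamma\otimes\tau_i$, and $\gamma=(-1)^k$ on the $k$-th summand of (2). In the notation of [Hof22], the factor $E_2$ is spanned by $1$ and $y_1$.

**Definition 2.2.** A section $\alpha$ of $\Lambda^k_0U$ is *coclosed* if $\sum_s(ue_s)\lrcorner\nabla_{e_s}\alpha=0$ for all $u\in\mathbb H$.

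We shall see in Section 5 that $\Delta$ preserves this condition.

### 2.4. Homogeneous 3-Sasakian Spaces

We use the following facts from [BGM94] and [DOP20, Thm. 4.3]; see also [Hof22, §2.4]. A simply-connected homogeneous 3-Sasakian space is $G/H$, with $G$ compact, connected and simple and $H$ connected. There is one for each simple Lie algebra. We have
$$\mathfrak g=\mathfrak h\oplus\mathfrak{sp}(1)\oplus\mathfrak p,$$
where $\mathfrak k=\mathfrak h\oplus\mathfrak{sp}(1)$ is a sum of ideals and $G/K$ is a symmetric space. The $\xi_i$ span $\mathfrak{sp}(1)$, and $I_i=\operatorname{ad}\xi_i|_{\mathfrak p}$. For a suitable invariant inner product $\beta$ on $\mathfrak g$, the metric is $\beta$ on $\mathfrak p$ and $2\beta$ on $\mathfrak{sp}(1)$.

The Nomizu operators of $\nabla^g$ map $\mathfrak p$ into $\mathfrak{sp}(1)$. Hence $\nabla$ has zero Nomizu map. It thus acts on equivariant functions on $G$ by left-invariant differentiation, and $R(X,Y)=-\operatorname{ad}[X,Y]_{\mathfrak h}$.

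Choose a maximal torus tangent to $\xi_1$, and order the roots so that those positive on $-\mathrm i\xi_1$ are positive. The root of $\mathfrak{sp}(1)$ is then the highest root $\theta$.

## 3. The Horizontal Dirac Operators

On sections of $S$, define
$$L_i=\nabla_{\xi_i},\qquad Q_u=\sum_s(ue_s)\cdot\nabla_{e_s}\quad(u\in\mathbb H).$$
The $Q_u$ are formally self-adjoint, while $L_i$ and $J_i$ are skew-adjoint. By Lemma 2.1(i), $L$ is a representation of $\mathfrak{sp}(1)$, and it commutes with $J$. We say that a section has *type* $(p,q)$ if it lies in the $E_p\otimes E_q$-isotypic part for $(L,J)$. On the $k$-th summand of (2), $q=n-k$.

**Proposition 3.1.** *The Dirac operator of $(M,g)$ is*
$$D=Q_1+\gamma\big(\tau\bullet(L+2J)-\tfrac32\big).\tag{3}$$

*Proof.* The spin lift of $\nabla^g_X-\nabla_X$ is $\frac12\sum_iI_iX\cdot\xi_i$ for horizontal $X$, and $\frac12\xi_j\cdot\xi_k$ for $X=\xi_i$. Therefore
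$$D=Q_1+\sum_i\xi_i\cdot(L_i+2J_i)+\tfrac32\,\xi_1\cdot\xi_2\cdot\xi_3.$$
Now use $\xi_i=\gamma\otimes\tau_i$ and $\tau_1\tau_2\tau_3=-1$. ∎

The next identity is the 3-Sasakian counterpart of the formula of Semmelmann and Weingart [SW00] for twisted Dirac operators on quaternionic Kähler manifolds.

**Proposition 3.2.** *We have*
$$[J_i,Q_u]=Q_{I_iu},\qquad[L_i,Q_u]=-Q_{uI_i}.\tag{4}$$
*The operator $C:=Q_1^2+2-2(L+J)\bullet(L+J)$ commutes with all $L_i,J_i,Q_u$. On the summand of (2) with $n-k=q$, it is given by*
$$C=\Delta_{\mathcal H}+2\Delta_{\mathcal V}+4n^2-2q^2.\tag{5}$$

*Proof.* The relations (4) follow from $[J_i,X\cdot]=(I_iX)\cdot$ and Lemma 2.1(iii). That lemma also gives
$$Q_1^2=\Delta_{\mathcal H}+\mathcal R+4J\bullet L,\qquad\mathcal R:=\tfrac12\sum_{s,t}e_s\cdot e_t\cdot R^S(e_s,e_t).$$
For an algebraic curvature tensor, the analogous Clifford contraction is a scalar, as in the proof of the Lichnerowicz formula [LM89, Thm. II.8.8]. By Lemma 2.1(ii), $\mathcal R-4J\bullet J$ is therefore a scalar function. On the summand $q=n$ the algebra $\mathfrak{sp}(n-1)$ acts trivially, so $\mathcal R=0$ there. This determines the scalar, and
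$$\mathcal R=4(n^2-q^2).\tag{6}$$
Substitution gives (5).

By (4), $Q_1$ commutes with $L_i+J_i$, so $C$ commutes with both. By (5), $C$ commutes with $J_i$. Hence it commutes with $L_i$ and with $Q_{I_i}=[J_i,Q_1]$. ∎

The restrictions to $M$ of the holomorphic functions of degree $r$ on the cone form the space
$$\mathcal O_r=\{f:\ \xi_1f=\mathrm irf,\ \ (X-\mathrm i\varphi_1X)f=0\text{ for all }X\perp\xi_1\},$$
of dimension $h_r$. For the scalar case of the following estimate, compare [NS21, Prop. 3.4].

**Lemma 3.3.** *Let $\alpha\neq0$ have type $(p,q)$, with $L_+\alpha=0$ and $C\alpha=c\alpha$. Then $c\ge2(p+q-1)^2$, and equality forces $q=n$. The functions satisfying these conditions with equality are exactly the non-zero elements of $\mathcal O_r$, where $r=p-1$. They satisfy $\Delta f=r(r+4n-2)f$.*

*Proof.* Since $L_1\alpha=\mathrm ir\alpha$, integration by parts and Lemma 2.1 give
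$$\int_M\sum_s|\nabla_{e_s}\alpha-\mathrm i\nabla_{I_1e_s}\alpha|^2=2(\Delta_{\mathcal H}\alpha,\alpha)-8(n-1)r\|\alpha\|^2.$$
Inserting this and $\Delta_{\mathcal V}=p^2-1$ into (5), we find
$$c\ \ge\ 2(p+n-1)^2+2(n^2-q^2)\ \ge\ 2(p+q-1)^2.$$
Equality holds throughout exactly when $q=n$ and the integral vanishes. For functions, the vanishing of the integral is the horizontal condition defining $\mathcal O_r$, and $L_+f=0$ is the vertical one. Such a function has $\Delta_{\mathcal H}f=4(n-1)rf$ and $\Delta_{\mathcal V}f=r(r+2)f$. ∎

## 4. Long and Short Modules

This section is purely algebraic.

**Definition 4.1.** For $c\in\mathbb R$, a *$c$-module* is a finite-dimensional complex vector space $F$ with commuting $\mathrm{Sp}(1)$-representations $L,J$ and operators $Q_u$, real-linear in $u\in\mathbb H$, which satisfy (4) and
$$Q_1^2=c-2+2(L+J)\bullet(L+J).\tag{7}$$
We put $\gamma=(-1)^{n-q}$ on vectors of type $(p,q)$, and define $D$ on $F\otimes E_2$ by (3).

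The relations (4) say that $(v,w)\in\mathrm{Sp}(1)^2$ conjugates $Q_u$ to $Q_{wu\bar v}$. In particular, $\gamma$ anticommutes with $Q_u$. Extend $Q$ complex-linearly, and let $Q^\pm_1,Q^\pm_2$ be its values on bases of the $J$-weight spaces $\pm1$ of $\mathbb H\otimes\mathbb C$. A vector is *primary* if it is killed by $J_+$, $Q^+_1$ and $Q^+_2$.

**Lemma 4.2.** *Let $Y\cong E_p$ be an $L$-submodule of a $c$-module, consisting of primary vectors of $J$-weight $q-1$. The submodule generated by $Y$ has no $J$-weight above $q-1$. If $q\ge2$, its dimension is at most $4p(q-1)$.*

*Proof.* Let $\mathcal U$ be the unital algebra generated by the $L_i$ and $J_i$. Conjugating and polarizing (7) shows that every anticommutator of two $Q$'s lies in $\mathcal U$. After reordering monomials, the generated submodule is therefore $\mathcal U(Y+Y_1+Y_2)$, where
$$Y_1=Q^-_1Y+Q^-_2Y,\qquad Y_2=[Q^-_1,Q^-_2]Y.$$
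Both spaces are $L$-stable, of dimensions at most $2p$ and $p$. The commutator $[J_+,Q^-_l]$ is a combination of $Q^+_1$ and $Q^+_2$, so $J_+Y_1=0$ and $J_+Y_2\subset\mathcal UY$.

Thus $Y_1$ consists of $J$-highest vectors of weight $q-2$. Modulo $\mathcal UY$, the space $Y_2$ consists of $J$-highest vectors of weight $q-3$. This proves the claim on weights. For $q\geq 2$ it bounds the dimension by $pq+2p(q-1)+p(q-2)$. ∎

We now construct modules attaining this bound. Let $a,b\ge1$ be integers, suppose $c\ge2(a+b)^2$, and put
$$\mu=\sqrt{c-a^2+2b^2}\ \ge\ a+2b.$$
Take two copies $W^\pm$ of $E_a\otimes E_b\otimes E_2$. Let $\ell,j,\tau'$ be the representations on the three factors, and let quaternions act on the last factor. Set
$$(L,J)=(\ell,\ j+\tau')\ \text{ on }W^+,\qquad(L,J)=(\ell+\tau',\ j)\ \text{ on }W^-.$$
With $x=1-\tau'\bullet\ell$ and $y=1-\tau'\bullet j$, define
$$Q_u=\mu u-ux-2yu:\ W^-\to W^+,\qquad Q_u=\mu\bar u+x\bar u+2\bar uy:\ W^+\to W^-.$$
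For signs $\delta,\varepsilon$, let $W^-_\delta\subset W^-$ be the eigenspace $x=\delta a$, and let $W^+_\varepsilon\subset W^+$ be the eigenspace $y=\varepsilon b$. By (1), their types are $(a+\delta,b)$ and $(a,b+\varepsilon)$.

**Lemma 4.3.** *The space $W(a,b)=W^+\oplus W^-$ is a $c$-module generated by $W^+_+$. If $c>2(a+b)^2$, it is irreducible. If $c=2(a+b)^2$, its only non-zero proper submodule is $W^-_+\oplus W^+_-$.*

*Proof.* The element $(v,w)$ acts on $W^-$ by $v\otimes w\otimes v$, commuting with $x$. It acts on $W^+$ by $v\otimes w\otimes w$, commuting with $y$. This gives (4).

Put $z=\tau'\bullet(\ell+j)$. By (1), $(1-z)^2=1-(\ell+j)\bullet(\ell+j)$, whence
$$1-(L+J)\bullet(L+J)=(2-z)^2=(x+y)^2.$$
Since $x^2=a^2$ and $y^2=b^2$, we obtain
$$Q_1^2=\mu^2-(x+2y)^2=\mu^2+a^2-2b^2-2(x+y)^2,$$
which is (7).

The non-zero spaces among $W^-_\delta,W^+_\varepsilon$ are irreducible and pairwise inequivalent under $\mathrm{Sp}(1)^2$, so every submodule is a sum of some of them. The components $W^-_\delta\to W^+_\varepsilon$ and $W^+_\varepsilon\to W^-_\delta$ of $Q_u$ are those of $u$ and $\bar u$, multiplied respectively by
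$$\mu-\delta a-2\varepsilon b\qquad\text{and}\qquad\mu+\delta a+2\varepsilon b.$$
Between non-zero summands, these components of $u$ and $\bar u$ do not vanish identically in $u$. Indeed, $\mathbb H$ spans $\operatorname{End}(E_2)$, and applying $\operatorname{End}(E_2)$ to a non-zero summand gives all of $E_a\otimes E_b\otimes E_2$, by irreducibility of $E_a\otimes E_b$.

If $\mu>a+2b$, no coefficient vanishes. If $\mu=a+2b$, only those of $W^-_+\to W^+_+$ and $W^+_-\to W^-_-$ vanish. The assertions follow. ∎

In the rest of this section, multiplicities are algebraic.

**Lemma 4.4.** *On $W(a,b)\otimes E_2$, the operator $(-1)^{n-b-1}D$ has eigenvalues $-\frac12\pm\mu$, each of multiplicity $3ab$, and $\frac32\pm\mu$, each of multiplicity $ab$.*

*Proof.* Replacing $\gamma$ by $-\gamma$ replaces $D$ by $-\gamma D\gamma$. It therefore suffices to find the spectrum of $D$ when $\gamma=\pm1$ on $W^\pm$.

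Put $N=\ell+2j$ and $\kappa=\tau\bullet\tau'$. Then $x+2y=3-\tau'\bullet N$, so
$$D=\begin{pmatrix}\tau\bullet N+2\kappa-\frac32&\mu-3+\tau'\bullet N\\ \mu+3-\tau'\bullet N&-\tau\bullet N-\kappa+\frac32\end{pmatrix}.$$
Conjugation by $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ turns this into
$$\begin{pmatrix}\frac\kappa2+\mu&(\tau-\tau')\bullet N+\frac32(\kappa+1)\\ (\tau+\tau')\bullet N+\frac32(\kappa-3)&\frac\kappa2-\mu\end{pmatrix}.$$
Split $E_2\otimes E_2=E_1\oplus E_3$. By (1), $\kappa=3$ on $E_1$ and $\kappa=-1$ on $E_3$. The operators $\tau_i+\tau'_i$ kill $E_1$ and preserve $E_3$. The operators $\tau_i-\tau'_i$ anticommute with the flip of the two factors, so they map $E_3$ into $E_1$.

Hence the lower left entry kills the $E_1$-part and preserves the $E_3$-part, while the upper right entry maps the $E_3$-part into the $E_1$-part. The matrix is therefore block triangular for the ordering
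$$(\text{first copy},E_1),\quad(\text{second copy},E_3),\quad(\text{first copy},E_3),\quad(\text{second copy},E_1).$$
Its diagonal blocks are the scalars $\frac\kappa2\pm\mu$. ∎

**Proposition 4.5.** *Let $F$ be an irreducible $c$-module, and let $(p,q)$ be a type occurring in $F$ with $q$ maximal. Suppose that $c\ge2(p+q-1)^2$, and put $\mu=\sqrt{c-p^2+2(q-1)^2}$. Then the primary vectors of $F$ form one copy of $E_p$, of $J$-weight $q-1$, and one of the following holds.*

*(Long.) We have $c>2(p+q-1)^2$, $q\ge2$ and $F\cong W(p,q-1)$.*

*(Short.) We have $c=2(p+q-1)^2$ and $\mu=p+2q-2$. The types of $F$ are $(p,q)$ and $(p-1,q-1)$, once each. The eigenvalues of $(-1)^{n-q}D$ are*
$$-\mu-\tfrac12,\qquad\mu+\tfrac32,\qquad\mu-\tfrac12,$$
*with multiplicities $2pq-p-q+2$, $p(q-1)$ and $(p-1)q$.*

We call $(p,q)$ the *top* of $F$.

*Proof.* If $q=1$, then $J=0$, and so $Q=0$ by (4). Thus $F=E_p$ and $c=2p^2$. The assertions of the short case follow from (1) and (3).

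Let $q\ge2$, and put $W=W(p,q-1)$. The $J$-highest vectors in a copy of $E_p\otimes E_q\subset F$ are primary, by maximality of $q$. The same holds in $W^+_+$. Let $Y\subset W\oplus F$ be the graph of an $L$-isomorphism between these two spaces of vectors.

The submodule generated by $Y$ projects onto both $W$ and $F$. By Lemma 4.2, its dimension is at most $4p(q-1)=\dim W$. It is therefore isomorphic to $W$, and $F$ is a quotient of $W$. Lemma 4.3 now gives the two cases and their types. A non-zero primary vector of weight below $q-1$ would lead to a proper submodule by Lemma 4.2, which proves the claim about primary vectors.

It remains to compute the short spectrum, which we do by induction on $q$. The kernel of $W\to F$ is an irreducible short module with top $(p+1,q-1)$ and parameter $\mu-1$. Its contribution to the spectrum of $(-1)^{n-q}D$ is therefore
$$\mu-\tfrac12,\qquad-\mu-\tfrac12,\qquad-\mu+\tfrac32,$$
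with multiplicities $2pq-3p+q$, $(p+1)(q-2)$ and $p(q-1)$. Subtracting these from the multiplicities in Lemma 4.4 gives the result. ∎

## 5. The Dirac Spectrum

*Proof of Theorem A.* By (5), $C$ is elliptic and self-adjoint. By Proposition 3.2, its eigenspaces are $c$-modules. They are orthogonal sums of irreducible ones, because the generators are self-adjoint or skew-adjoint. Thus $L^2(S)$ is a Hilbert sum of irreducible modules $F$, and by (3) the spectrum of $D$ is the union of its spectra on the spaces $F\otimes E_2$. Lemma 3.3 shows that Proposition 4.5 applies to every $F$.

The part of $Q_u$ that raises the $J$-weight is $\mathrm i\sqrt2\sum_s(ue_s)\lrcorner\nabla_{e_s}$. Hence the primary sections of weight $n-k-1$ are exactly the coclosed sections of $\Lambda^k_0U$. They are preserved by $C$ and $L$, and so by $\Delta$. Their closure is the Hilbert sum of the primary subspaces of the modules $F$ whose top has $q=n-k$.

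By Lemma 3.3, every short module has top $(r+1,n)$ for some $r\geq0$, and there are $h_r$ of these. Proposition 4.5 gives the family (i). The primary vectors of these modules account for exactly the eigenvalues removed in the definition of $\mathrm{Spec}_0$.

A long module with top $(p,n-k)$ has $k\le n-2$ and contains a $p$-dimensional space of coclosed forms. By (5), $\Delta$ acts on this space by the number $\sigma$ satisfying
$$c=\sigma+p^2-1+4n^2-2(n-k)^2.$$
Consequently
$$\mu^2=c-p^2+2(n-k-1)^2=\sigma+4k+(2n-1)^2.$$
Lemma 4.4 gives $p$ copies of the family (ii), one for each of these $p$ occurrences of $\sigma$. ∎

*Proof of Theorem B.* Let $(Z_m)$ be a $\beta$-orthonormal basis of $\mathfrak h$, with spin lifts $\widetilde Z_m=\frac14\sum_se_s\cdot[Z_m,e_s]$. Since $R(X,Y)=-\sum_m\beta([Z_m,X],Y)\operatorname{ad}Z_m$, we have $\mathcal R=-2\sum_m\widetilde Z_m^2$. By (6), the Casimir operator of $\mathfrak h$ therefore satisfies
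$$\mathrm{Cas}_{\mathfrak h}=2\big(n^2-(n-k)^2\big)\quad\text{on }\Lambda^k_0U.\tag{8}$$
The Casimir operator of $(\mathfrak g,\beta)$ acts on sections as $\Delta_{\mathcal H}+2\Delta_{\mathcal V}+\mathrm{Cas}_{\mathfrak h}$. Hence $C=\mathrm{Cas}_{\mathfrak g}+2n^2$.

As $\theta(\xi_1)=2\mathrm i$ and $\beta(\xi_1,\xi_1)=\frac12$, the root $\theta$ has squared $\beta$-length 8. It follows that, in the Peter–Weyl decomposition
$$L^2(S)=\widehat{\bigoplus}_\lambda V_\lambda^*\otimes F_\lambda,\qquad F_\lambda=(V_\lambda\otimes S)^H,$$
the space $F_\lambda$ is a $c$-module with $c=4\langle\lambda,\lambda+2\rho\rangle+2n^2$. This gives the formula for $\mu$.

The equations defining $\mathcal O_r$ select the vectors of $V_\lambda$ that are $H$-invariant, have $\xi_1$-weight $r$, and are killed by the positive eigenspaces of $-\mathrm i\operatorname{ad}\xi_1$. These are precisely the highest weight vectors of weight $r\theta/2$. So $F_\lambda$ contains one short module if $\lambda=r\theta/2$, and none otherwise.

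Let $m(p,k)$ be the number of long modules in $F_\lambda$ with top $(p,n-k)$. Comparing types by means of (2), we obtain, modulo $t^n$,
$$\sum_k(V_\lambda\otimes\Lambda^k_0U)^H\,t^k\equiv(1+E_2t+t^2)\sum_{p,k}m(p,k)E_p\,t^k+(E_{r+1}+E_rt).$$
The last bracket is present only if $\lambda=r\theta/2$. The Clebsch–Gordan rule gives
$$(1+E_2t+t^2)^{-1}=\sum_jE_{j+1}(-t)^j,\qquad E_{k+1}E_{r+1}-E_kE_r=E_{r+k+1}.$$
Hence $m(p,k)=m_\lambda(p,k)$. ∎

For $\lambda=0$, equation (8) gives $(\Lambda_0^kU)^H=0$ when $k>0$. Only the short module $\operatorname{span}\{\omega^k\}$ remains, which recovers Hofmann's classification without case distinctions or computer calculations.

In dimension 7, Theorem A involves only functions. This yields a sharp spectral gap.

**Corollary 5.1.** *On a compact connected 3-Sasakian 7-manifold other than the round sphere, the smallest positive Dirac eigenvalue is exactly $9/2$.*

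*Proof.* Friedrich's inequality [Fri80] says that all eigenvalues have absolute value at least $7/2$. In family (ii) we have $\mu\geq3$, so the eigenvalue $\frac32-\mu$ forces $\mu\ge5$. The positive eigenvalues of that family are therefore at least $9/2$.

Family (i) contains $9/2$, for $r=0$. It contains a smaller positive eigenvalue only if $h_1\ne0$. In that case 7 is a Laplace eigenvalue, and since $\mathrm{Ric}=6g$, Obata's theorem [Oba62] shows that $M$ is the round sphere. ∎

**Remark 5.2.** On $S^7$ we have $h_r=\binom{r+3}3$, and $\mathrm{Spec}_0$ begins with $16,27,40$, of multiplicities $5,32,119$. Theorem A then gives multiplicities $8,56,224$ for $\pm\frac72,\pm\frac92,\pm\frac{11}2$, in agreement with the classical spectrum. For $\mathrm{SU}(3)/\mathrm U(1)$, our $4\mu^2$ is the quantity $H_0+36$ of [FGT99].

## 6. Invariant Differential Forms

Let $M=G/H$ be as in Section 2.4, and put $A=(\Lambda^\bullet\mathfrak p^*)^H$. Since $H$ fixes the $\xi_i$, we have $\Lambda_{\mathrm{inv}}=\Lambda(\eta_1,\eta_2,\eta_3)\otimes A$. The subalgebra $A^{\mathrm{Sp}(1)}$ consists of the pull-backs of invariant forms on the symmetric space $G/K$. Its elements are closed, and it is isomorphic to $H^\bullet(G/K;\mathbb R)$.

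Let $P\subset A$ be the common kernel of the contractions with $\Phi_1,\Phi_2,\Phi_3$. We need two known results.

- **Tachibana [Tac65].** On a compact Sasakian manifold of dimension $2N+1$, every harmonic form of degree at most $N$ is killed by contraction with the Reeb field and with the fundamental 2-form.
- **Verbitsky [Ver90].** On the exterior algebra of $\mathbb H^{n-1}$, the three operators $\Phi_i\wedge$, their adjoints, the derivations $I_i$, and $h=\deg-2(n-1)$ span a Lie algebra with complexification $\mathfrak{so}(5,\mathbb C)$.

**Proposition 6.1.** *The space $P$ is concentrated in even degrees at most $2n-2$, and $\mathrm{Sp}(1)$ acts trivially on it. It equals the space of harmonic forms of even degree on $M$.*

*Proof.* The space $P^{\mathbb C}$ is graded and $\mathrm{Sp}(1)$-stable, so it is bigraded with respect to $I_1$. Its component of bidegree $(k,l)$ lies in
$$(\Lambda^k_0\overline U\otimes\Lambda^l_0U)^H=\operatorname{Hom}_H(\Lambda^k_0U,\Lambda^l_0U).$$
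By (8), this vanishes unless $k=l\le n-1$. Thus $I_1$ acts trivially on $P$, and so does the simple Lie algebra $\mathfrak{sp}(1)$.

For homogeneous $\alpha\in P$, both $\alpha$ and its horizontal Hodge dual $*_{\mathcal H}\alpha$ lie in $A^{\mathrm{Sp}(1)}$, so both are closed. Moreover, $\Phi_i\wedge*_{\mathcal H}\alpha=0$. We have $*\alpha=\pm\eta_1\wedge\eta_2\wedge\eta_3\wedge*_{\mathcal H}\alpha$, and $d(\eta_1\wedge\eta_2\wedge\eta_3)$ lies in the ideal generated by the $\Phi_i$. Hence $\alpha$ is harmonic.

Conversely, harmonic forms are $G$-invariant. By Tachibana's theorem, applied to each of the three Sasakian structures, those of degree at most $2n-1$ lie in $P$. In particular, the odd Betti numbers in this range vanish. By Poincaré duality, so do the even ones above it. ∎

The consequences for Betti numbers are due to Galicki and Salamon [GS96]. What we need is that *every* element of $P$ is harmonic. The quotient rings in the next proposition are familiar from the cohomology of hyperkähler manifolds [LL97].

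**Proposition 6.2.** *Multiplication induces an isomorphism*
$$\bigoplus_{k=0}^{n-1}\mathbb R[x_1,x_2,x_3]/(\mathcal Y_{n-k})\otimes P^{2k}\ \cong\ A.$$

*Proof.* Verbitsky's algebra commutes with $H$, so we may decompose $A^{\mathbb C}$ into irreducible $\mathfrak{so}(5,\mathbb C)$-modules. In each of them, the kernel of the three contractions is irreducible under $\mathfrak{sp}(1)\oplus\mathbb Rh$. By highest weight theory, this kernel determines the module and generates it under the operators $\Phi_i\wedge$.

By Proposition 6.1, the kernel is a line $\mathbb C\alpha$ with trivial $\mathrm{Sp}(1)$-action. If $\alpha$ has degree $2k$, then $h\alpha=-2s\alpha$, where $s=n-1-k$. Since $h$ has eigenvalues $2,0,0,0,-2$ on $\mathbb C^5$, the module is the trace-free symmetric power $S^s_0\mathbb C^5$. Its dimension is $\frac16(s+1)(s+2)(2s+3)$.

As $\alpha\in\Lambda^k_0\overline U\otimes\Lambda^k_0U$, the decomposition (2) gives $\omega^{s+1}\wedge\alpha=0$. The annihilator of $\alpha$ in the polynomial ring is $\mathrm{SO}(3)$-stable and contains $(x_2+\mathrm ix_3)^{s+1}$. It therefore contains $\mathcal Y_{s+1}$.

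The identity $\mathcal Y_1\mathcal Y_l=\mathcal Y_{l+1}\oplus|x|^2\mathcal Y_{l-1}$, for $l\ge1$, shows that
$$\mathbb R[x_1,x_2,x_3]/(\mathcal Y_{s+1})\cong\bigoplus_{l+m\le s}|x|^{2m}\mathcal Y_l.\tag{9}$$
This space has dimension $\sum_{l=0}^s(2l+1)(s+1-l)=\frac16(s+1)(s+2)(2s+3)$. Hence there are no further relations. ∎

*Proof of Theorem C.* The first assertion follows from Propositions 6.1 and 6.2.

Put $\Omega=\sum_i\Phi_i^2$. By (9),
$$A^{\mathrm{Sp}(1)}=\bigoplus_{k+m\le n-1}\Omega^m\wedge P^{2k}.\tag{10}$$
The structure equations give $2\Omega=d\big(\sum_i\eta_i\wedge\Phi_i-\eta_1\wedge\eta_2\wedge\eta_3\big)$. By (10), a product of two elements of $P$ differs from its $P$-component by $\Omega$ times a closed form. This difference is exact and also lies in the ideal $(\Phi_i)$. Therefore the linear isomorphisms
$$\Lambda_{\mathrm{inv}}/(\eta_i,\Phi_i)\cong P\cong H^{\mathrm{even}}(M;\mathbb R)$$
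compose to an isomorphism of algebras. In particular, $\Lambda_{\mathrm{inv}}$ is generated in degrees one and two if and only if $H^{\mathrm{even}}(M;\mathbb R)$ is generated by $H^2$.

For $G=\mathrm{Sp}(n)$, the space $M$ is a sphere, so this holds. For $G=\mathrm{SU}(n+1)$, the even cohomology is pulled back from $G/K=\mathrm{Gr}_2(\mathbb C^{n+1})$, so it is generated by the Chern classes of the tautological bundle. The group $H$ acts on $\mathbb C^2$ by scalars, so the pull-back of this bundle is the sum of two copies of one line bundle. One generator of degree two therefore suffices.

For the remaining groups, (10) gives $b_{2k}(M)=b_{2k}(G/K)-b_{2k-4}(G/K)$ when $k\le n-1$. Let $d_i(\cdot)$ denote the degrees of the basic invariant polynomials. Borel's formula [Bor53] for groups of equal rank states that
$$\sum_kb_{2k}(G/K)z^k=\prod_i\frac{1-z^{d_i(G)}}{1-z^{d_i(K)}}.$$
The factor $\mathfrak{sp}(1)$ of $\mathfrak k$ has the single degree 2, so
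$$\sum_kb_{2k}(M)z^k\equiv\frac{\prod_i(1-z^{d_i(G)})}{\prod_i(1-z^{d_i(H)})}\pmod{z^n}.$$
In each remaining case $H$ is semisimple, so $b_2(M)=0$. For $G=\mathrm{SO}(n+3)$ with $n\ge4$, the algebra $\mathfrak h=\mathfrak{so}(n-1)\oplus\mathfrak{sp}(1)$ has at least two independent quadratic invariants. Hence $b_4(M)\ge1$, and a generator of degree four is needed. The exceptional cases are read off from Table 1: an extra generator is needed in all of them except $\mathrm G_2$. ∎

| $G/H$ | $n$ | $d_i(G)$ | $d_i(H)$ | Least degree of an extra generator |
|---|---|---|---|---|
| $\mathrm G_2/\mathrm{Sp}(1)$ | 3 | 2, 6 | 2 | none |
| $\mathrm F_4/\mathrm{Sp}(3)$ | 8 | 2, 6, 8, 12 | 2, 4, 6 | 8 |
| $\mathrm E_6/\mathrm{SU}(6)$ | 11 | 2, 5, 6, 8, 9, 12 | 2, 3, 4, 5, 6 | 6 |
| $\mathrm E_7/\mathrm{Spin}(12)$ | 17 | 2, 6, 8, 10, 12, 14, 18 | 2, 4, 6, 6, 8, 10 | 8 |
| $\mathrm E_8/\mathrm E_7$ | 29 | 2, 8, 12, 14, 18, 20, 24, 30 | 2, 6, 8, 10, 12, 14, 18 | 12 |

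*Table 1. Generators beyond $\eta_i,\Phi_i$ on the Exceptional Spaces*

**Remark 6.3.** By (9), the invariant forms of all degrees are counted by
$$\sum_d\dim\Lambda^d_{\mathrm{inv}}\,t^d=(1+t)^3\sum_{k+l+m\le n-1}(2l+1)\,b_{2k}(M)\,t^{2k+2l+4m}.$$
The coefficient of $t^3$ is $10+3b_2(M)$, in agreement with the count of invariant 3-forms in [DOP20].
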